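\documentclass[a4paper,10pt,oneside,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\hQ}{\widehat{Q}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Edwards-Wilkinson limit]{A short proof of the
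Edwards-Wilkinson limit for a stochastic advection-diffusion PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotitsas, Luo and Maurelli showed that the density of a diffusion in a
white-in-time Gaussian velocity field has Edwards-Wilkinson fluctuations on the
diffusive scale. We give a short proof, based on an energy identity for the dual
equation and on a contraction in Fourier space. It needs neither heat kernel
bounds for several particles nor a local limit theorem. We also determine the
spaces $C^\gamma_tH^{-\alpha}_{\rm loc}$ in which the convergence holds. The
range originally stated, $\alpha>d/2$ and $\gamma<1/2$, is correct for
divergence-free fields. For all other fields the necessary and sufficient
condition is $\alpha>d/2+2\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the fluctuations, on large scales, of the solution to
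\begin{equation}\label{eq:transport}
  \partial_t\theta+\nabla\cdot(V\circ\theta)=\kappa\Delta\theta
  \qquad\text{on }\R^d.
\end{equation}
Here $\kappa>0$, the product is of Stratonovich type, and $V$ is a centered
Gaussian vector field with
\[
  \E[V_i(t,x)V_j(s,y)]=\delta(t-s)Q_{ij}(x-y).
\]
The solution is the density, conditionally on $V$, of a particle that is carried
by $V$ and has molecular diffusivity $\kappa$. The underlying flows are
constructed in \cite{Kunita} for smooth $Q$ and in \cite{LJR} for rough $Q$.

Le Doussal and Thiery \cite{LDT} predicted Edwards-Wilkinson statistics for such
densities in the diffusive regime. For related one-dimensional models see
\cite{BRS,Yu}, and for divergence-free transport noise in similar scaling limits
see \cite{GL-CLT,LXZ}. For \eqref{eq:transport} the prediction was proved by
Kotitsas, Luo and Maurelli \cite{KLM}. In the compressible case their argument
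has three main inputs. The first is a Gaussian bound on the fundamental solution
of the equation for the $p$-point correlation function, for every $p$. The second
is the quenched local limit theorem of Dunlap and Gu \cite{DG}, which approximates
the density by its mean times a stationary field $\Psi$. The third is a
decorrelation estimate for the four-point function of $\Psi$. The incompressible
case is treated by a separate argument.

Drillick and Parekh \cite{DP} later obtained Gaussian limits for a large class of
random walks in space-time random media, also far outside the diffusive window.
Their class contains \eqref{eq:transport} observed at integer times, when $Q$ is
smooth and compactly supported. Their proof develops heat kernel estimates and
limit laws for Markov chains with short-range interactions.

Our aim is to prove the theorem of \cite{KLM} with none of these tools. We use
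It\^o's formula, the Burkholder-Davis-Gundy (BDG) inequality and Plancherel's
identity, and we identify the limit by one computation for both kinds of noise.
The field $\Psi$ appears only because the limiting variance is defined in terms
of it. The statement in \cite{KLM} also needs a correction: for compressible noise
it is false for some of the exponents that it allows. We prove it for every pair
of exponents for which it is true, and disprove it for the others.

The paper is organized as follows. \textbf{Section \ref{sec:setup}} contains the
assumptions and the standard facts that we quote, and \textbf{Section
\ref{sec:main}} contains the theorem and a sketch of the argument. The proof that
replaces the one in \cite{KLM} occupies \textbf{Sections \ref{sec:apriori}} and
\textbf{\ref{sec:general}}. The remaining exponents are settled in
\textbf{Section \ref{sec:incompr}} for divergence-free noise and in
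\textbf{Section \ref{sec:sharp}} for all other noises.

\subsection{Notation}
\begin{itemize}
\item $\cS$ is the Schwartz space, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and
  $\<f,g\>=\int f\cdot g\dd x$ is bilinear, also for complex functions. The norm
  of $L^p(\Omega)$ is written $\|\cdot\|_{L^p_\omega}$.
\item We put $e_\xi(x)=\ee^{-2\pi\ii\xi\cdot x}$, $\widehat f(\xi)=\<f,e_\xi\>$,
  $\<\xi\>=(1+|\xi|^2)^{1/2}$ and
  $\|f\|_{H^\alpha}=\|\<\cdot\>^\alpha\widehat f\,\|_2$. The seminorms of
  $H^\alpha_{\rm loc}$ are $\|\chi f\|_{H^\alpha}$ with $\chi\in C_c^\infty$.
\item For a complex martingale $M$ we write $[M]=[M,\overline M]$.
\item Constants in $\lesssim$ may depend on $d,\kappa,Q$, the time horizon $T$,
  the initial datum, and fixed exponents and test functions. Unless a subscript
  says so, they do not depend on $n$, on times or on frequencies.
\item For a random variable $Y$, the notation $Y=O(c)$ means that
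  $\|Y\|_{L^p_\omega}\lesssim_p c$ for \emph{every} $p<\infty$. Such bounds can be
  multiplied (H\"older) and integrated (Minkowski). By BDG, a continuous
  martingale started at $0$ is $O(c)$ if its bracket is $O(c^2)$.
\end{itemize}

\subsection{The Setup and Assumptions}\label{sec:setup}

As in \cite{KLM}, the covariance $Q\neq0$ satisfies one of the following.

\begin{assumption}\label{ass:inc}
$\hQ(\xi)=g(\xi)(I_d-\xi\xi^\ast/|\xi|^2)$, where $g\in L^1\cap L^\infty$ is
continuous, radial and nonnegative.
\end{assumption}

\begin{assumption}\label{ass:comp}
$Q$ is smooth, even and compactly supported, and $Q(0)$ is a multiple of $I_d$.
\end{assumption}

In both cases $\hQ(\xi)$ is a real, symmetric, nonnegative matrix. It is even in
$\xi$, continuous away from the origin, and
\[
  \hQ\in L^1\cap L^\infty,\qquad \int\hQ(\xi)\dd\xi=Q(0)=2\nu I_d
\]
for some $\nu>0$. Moreover, the limit $\hQ_0(\xi)=\lim_n\hQ(\xi/n)$ exists for
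$\xi\ne0$. We call $Q$ divergence-free if $\hQ(\xi)\xi\equiv0$. This is the case
under \textbf{Assumption \ref{ass:inc}}, and it forces $d\ge2$. We set
\[
  D=\kappa+\nu,\qquad P_t=\ee^{tD\Delta}.
\]

The noise can be written as $V=\sum_k\sigma_k\dot B_k$, with independent Brownian
motions $B_k$ and bounded continuous vector fields $\sigma_k$ satisfying
$\sum_k\sigma_k(x)\sigma_k(y)^\ast=Q(x-y)$. The $\sigma_k$ are divergence-free
when $Q$ is. See \cite[Section 2]{GL}.

Fix a real $\varphi\in C_c^\infty(\R^d)$, start \eqref{eq:transport} from
$n^{-d}\varphi(\cdot/n)$, and let $\theta^n_t(x)=n^d\theta(n^2t,nx)$. Put
$\sigma_k^n=\sigma_k(n\,\cdot)$. Only laws matter, so we denote the rescaled
Brownian motions by $B_k$ again. The equation is understood in the weak It\^o form
\begin{equation}\label{eq:weak}
  \dd\<\theta^n_t,f\>=D\<\theta_t^n,\Delta f\>\dd t
  +\sum_k\<\theta^n_t\nabla f,\sigma^n_k\>\dd B_k,\qquad\theta^n_0=\varphi,
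\end{equation}
for $f\in C_c^\infty$. We take its well-posedness as known: there is a unique
solution, it is weakly continuous and adapted to the filtration of $(B_k)_k$, and
\begin{equation}\label{eq:basic}
  \|\theta_t^n\|_1\le\|\varphi\|_1\ \text{ a.s.},\qquad
  \sup_{t\le T}\E\|\theta^n_t\|_2^2<\infty\ \text{ for each fixed }n.
\end{equation}
Under \textbf{Assumption \ref{ass:inc}}, see \cite[Theorem 1.3 and Remark 3.2]{GL}.
Under \textbf{Assumption \ref{ass:comp}}, $\theta^n_t$ is the conditional mean,
given $V$, of the push-forward of $\varphi$ by a smooth stochastic flow
\cite[Proposition 2.1]{DG}. Then \eqref{eq:basic} follows from Jensen's
inequality, since the inverse Jacobian of the flow has bounded mean \cite{Kunita}.
We assume no bound that is uniform in $n$, apart from the one on the mass.

For $G\in (L^1\cap L^2)(\R^d;\mathbb C^d)$ define the nonnegative quadratic form
\begin{equation}\label{eq:form}
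  \cE_n(G):=n^d\sum_k|\<G,\sigma_k^n\>|^2
  =\int\overline{\widehat G(\eta)}\cdot\hQ(\eta/n)\widehat G(\eta)\dd\eta
  \le\|\hQ\|_\infty\|G\|_2^2 .
\end{equation}
Let $\bar\theta_t=P_t\varphi$. The fluctuation field is
$\cX_n(t)=n^{d/2}(\theta^n_t-\bar\theta_t)$. Thanks to the $L^1$ bound,
\eqref{eq:weak} extends to complex test functions $f_t(x)$ that are $C^1$ in $t$
and $C^2$ in $x$, bounded together with these derivatives. For such $f$,
\begin{equation}\label{eq:X}
  \dd\<\cX_n(t),f_t\>=\<\cX_n(t),\partial_tf_t+D\Delta f_t\>\dd t+\dd M_t,
  \qquad \dd[M]_t=\cE_n(\theta^n_t\nabla f_t)\dd t,
\end{equation}
where $M=n^{d/2}\sum_k\int_0^\cdot\<\theta^n_s\nabla f_s,\sigma_k^n\>\dd B_k$.

It remains to define the effective variance. Under \textbf{Assumption
\ref{ass:comp}}, the unscaled equation has a space-time stationary weak solution
$\Psi$ of mean one, and $w(z):=\E[\Psi(0,0)\Psi(0,z)]$ satisfies
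$|w(z)-1|\lesssim\<z\>^{-d}$. This is the field constructed in
\cite[Section 3]{DG}, and the bound is stated in \cite[Theorem 1.1]{DG}. We use
nothing else about $\Psi$. Let $\Veff$ be the nonnegative square root of
\begin{equation}\label{eq:Veff}
  \Veff^2=
  \begin{cases}
    g(0)\Pi&\text{under \textbf{Assumption \ref{ass:inc}}},\\
    \int w(z)Q(z)\dd z&\text{under \textbf{Assumption \ref{ass:comp}}},
  \end{cases}
\end{equation}
where $\Pi$ is the Helmholtz-Leray projection.\footnote{This is the formula of
\cite{KLM}. With the Fourier normalization adopted there, $g(0)$ should be
multiplied by $(2\pi)^{d/2}$.}

\subsection{Main Result and Outline of the proof}\label{sec:main}

Let $\dot W$ be an $\R^d$-valued space-time white noise and let $\cU$ be the mild
solution of
\begin{equation}\label{eq:limit}
  \partial_t\cU=D\Delta\cU+\nabla\cdot(\bar\theta\,\Veff\dot W),\qquad\cU_0=0.
\end{equation}
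Thus $\cU$ is centered Gaussian, and for $t_j\in[0,T]$, $f_j\in C_c^\infty$,
\begin{equation}\label{eq:cov}
  \E\Big|\sum_{j=1}^m\<\cU_{t_j},f_j\>\Big|^2
  =\int_0^T\|\Veff(\bar\theta_s\nabla\psi_s)\|_2^2\dd s,\qquad
  \psi_s:=\sum_{j:\,t_j>s}P_{t_j-s}f_j .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \textbf{Assumption \ref{ass:inc}} or \textbf{Assumption
\ref{ass:comp}} holds. Let $\varphi\in C_c^\infty(\R^d)$, $\alpha>d/2$ and
$\gamma\in(0,1/2)$, and consider the assertion
\begin{equation}\label{eq:conv}
  \cX_n\to\cU\quad\text{in distribution in }
  C^\gamma([0,T];H^{-\alpha}_{\rm loc}).
\end{equation}
\begin{itemize}
\item[(i)] It holds whenever $\alpha>d/2+2\gamma$.
\item[(ii)] If $Q$ is divergence-free, in particular under \textbf{Assumption
  \ref{ass:inc}}, it holds for all such $\alpha$ and $\gamma$.
\item[(iii)] If $Q$ is not divergence-free, $\varphi\neq0$ and
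  $\alpha\le d/2+2\gamma$, it fails.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.9]{KLM}, \eqref{eq:conv} is asserted for all $\alpha>d/2$ and
$\gamma<1/2$. The increment bound used there, \cite[Lemma 2.9]{KLM}, gives
H\"older exponents below $(\alpha-d/2)/2$, which is the range in (i). Part (ii)
supplies the rest of the assertion in the incompressible case. Part (iii) shows
that the rest of the assertion cannot be proved in the compressible case.
\end{remark}

As in \cite{KLM}, we prove tightness and compute the limit of a quadratic
variation. The simplification comes from two observations.

The first concerns the dual equation, which is of transport type even when $V$ is
compressible. Its solution $u$ obeys the maximum principle, and
$\|u\|_2^2+2\kappa\int\|\nabla u\|_2^2$ is a martingale. The bracket of this
martingale is controlled by the dissipation $\int\|\nabla u\|_2^2$ itself. Hence
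the dissipation has moments of all orders, and so does $\<\cX_n(t),f\>$, uniformly
in $n$.

The second is that the quadratic variation depends on $\cX_n$, to leading order,
only through its time-averaged power spectrum at frequencies of order $n$. By
It\^o's formula this \emph{random} spectrum solves a linear equation up to a
vanishing error. The operator in that equation has norm $\nu/(\kappa+\nu)<1$, so
the spectrum converges to the deterministic fixed point. No separate variance
estimate is needed.

Several ingredients are classical. The duality between the forward and backward
equations is found in \cite{Kunita} and, for discrete models, in \cite{BRS}. We
verify it by testing against stochastic exponentials, as in the Wiener chaos
approach to uniqueness \cite{LJR,Maurelli}. The closed equation for the
\emph{mean} spectrum goes back to Kraichnan \cite{Kraichnan}, and Galeati and Luo
\cite{GL} prove uniqueness by a maximum argument on it. \textbf{Section
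\ref{sec:incompr}} uses Schonbek's Fourier splitting \cite{Schonbek}.

\section{Proofs}

\subsection{Duality and a priori estimates}\label{sec:apriori}

For a real $f\in\cS$, consider the dual equation
\begin{equation}\label{eq:dual}
  \dd u=D\Delta u\dd t+\sum_k\sigma_k^n\cdot\nabla u\dd B_k,\qquad u_0=f.
\end{equation}
For $v\in H^1$ we have $\sum_k\|\sigma_k^n\cdot\nabla v\|_2^2=2\nu\|\nabla v\|_2^2$,
and $2D-2\nu=2\kappa>0$. So \eqref{eq:dual} is a coercive linear equation in the
triple $H^1\subset L^2\subset H^{-1}$. By the variational theory
\cite[Theorems 4.2.4 and 4.2.5]{PR}, it has a unique adapted solution in
$L^2(\Omega;C_tL^2\cap L^2_tH^1)$, and It\^o's formula applies to the squared
$L^2$ norm. This gives
\begin{equation}\label{eq:energy}
  \|u_t\|_2^2+2\kappa\int_0^t\|\nabla u_s\|_2^2\dd s=\|f\|_2^2+N_t,\qquad
  N_t=2\sum_k\int_0^t\<u_s\nabla u_s,\sigma_k^n\>\dd B_k .
\end{equation}

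\begin{lemma}\label{lem:dual}
For every $t$, the variables $\<\theta^n_t,f\>$ and $\<\varphi,u_t\>$ have the same
law, and $\|u_t\|_\infty\le\|f\|_\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $\check u$ solve \eqref{eq:dual} on $[0,t]$ with the reversed Brownian motions
$B_k(t)-B_k(t-\cdot)$. It has the same law as $u$. We claim that
\begin{equation}\label{eq:duality}
  \<\theta^n_t,f\>=\<\varphi,\check u_t\>\quad\text{a.s.}
\end{equation}
Take finitely many deterministic step functions $h_k$, and put
\[
  Y=\exp\sum_k\Big(\int_0^th_k\dd B_k-\frac12\int_0^th_k^2\dd s\Big),\qquad
  b_s=\sum_kh_k(s)\sigma^n_k .
\]
By It\^o's product rule, $y_s=\E[Y\theta^n_s]$ and $v_s=\E[Y\check u_s]$ are weak
solutions of
\[
  \partial_sy=D\Delta y-\nabla\cdot(b_sy),\quad y_0=\varphi;\qquad
  \partial_sv=D\Delta v+b_{t-s}\cdot\nabla v,\quad v_0=f.
\]
The field $b$ is bounded, and $y\in L^\infty_tL^2$ by \eqref{eq:basic}. So $y$
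solves the heat equation with a source in $L^2_tH^{-1}$, and therefore lies in
$L^2_tH^1\cap H^1_tH^{-1}$, as does $v$. We may thus differentiate
$\<y_s,v_{t-s}\>$, and the derivative is zero. Hence the two sides of
\eqref{eq:duality} have the same inner product with $Y$. Both are square
integrable functions of $(B_k(s))_{k,\,s\le t}$, and the variables $Y$ are total
among such functions. This proves \eqref{eq:duality}.

By \eqref{eq:basic} it follows that
$|\<\varphi,u_t\>|\le\|\varphi\|_1\|f\|_\infty$ a.s. Letting $\varphi$ range over a
countable subset of $C_c^\infty$ that is dense in $L^1\cap L^2$ gives the second
assertion.
\end{proof}

\begin{proposition}\label{prop:moments}
For every $p<\infty$ there is a constant $C=C(p,\kappa,\|\hQ\|_\infty)$ such that,
for all $n$, $t$ and $f\in\cS$,
\[
  \|\<\cX_n(t),f\>\|_{L^p_\omega}\le C\|\varphi\|_\infty(\|f\|_2+\|f\|_\infty).
\]
\end{proposition}

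\begin{proof}
We may assume that $f$ is real, $\|f\|_2+\|f\|_\infty=1$ and $p\ge2$. Let
$I_s=\int_0^s\|\nabla u_r\|_2^2\dd r$. By \eqref{eq:form} and \textbf{Lemma
\ref{lem:dual}},
\[
  [N]_s=4n^{-d}\int_0^s\cE_n(u_r\nabla u_r)\dd r\le4\|\hQ\|_\infty I_s .
\]
Let $\tau$ be the minimum of $t$ and the first time at which $I$ reaches a level
$R$. Then \eqref{eq:energy} and BDG yield
\[
  2\kappa\|I_\tau\|_{L^p_\omega}\le1+\|N_\tau\|_{L^p_\omega}
  \le1+C\|I_\tau\|_{L^p_\omega}^{1/2}.
\]
So $\|I_\tau\|_{L^p_\omega}\le C$, and letting $R\to\infty$ gives
$\|I_t\|_{L^p_\omega}\le C$.

The process $s\mapsto\<\bar\theta_{t-s},u_s\>$ has no drift. Thus
\[
  n^{d/2}\big(\<\varphi,u_t\>-\<\bar\theta_t,f\>\big)
  =n^{d/2}\sum_k\int_0^t\<\bar\theta_{t-s}\nabla u_s,\sigma_k^n\>\dd B_k .
\]
The left side has the law of $\<\cX_n(t),f\>$. By \eqref{eq:form}, the bracket of
the right side is at most $\|\hQ\|_\infty\|\varphi\|_\infty^2I_t$. We conclude by BDG.
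\end{proof}

The bound does not change when $f$ is multiplied by a plane wave, and this lets us
control $\cE_n$. Let $J\subset[0,T]$ be a closed interval and let
$a\in C^1(J;\cS)$ be real. For $s\in J$ and real $h\in L^1\cap L^\infty$, define
\[
  Z_n(s,\zeta)=\<\cX_n(s),a_se_{n\zeta}\>,\qquad
  \Lambda_n(s,h)=\int h(\eta/n)\,|\widehat{a_s\theta^n_s}(\eta)|^2\dd\eta .
\]
By \textbf{Proposition \ref{prop:moments}}, $Z_n(s,\zeta)=O(1)$.

\begin{lemma}\label{lem:split}
We have
\begin{equation}\label{eq:split}
  \Lambda_n(s,h)=\int h(\eta/n)|\widehat{a_s\bar\theta_s}(\eta)|^2\dd\eta
  +\int h(\zeta)|Z_n(s,\zeta)|^2\dd\zeta+O(n^{-d/2}\|h\|_\infty).
\end{equation}
Moreover, for every real vector field $F\in C^1(J;\cS)^d$, uniformly in $\xi$,
\begin{equation}\label{eq:Ebound}
  \cE_n(\theta^n_sF_se_\xi)=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Insert
$\widehat{a_s\theta_s^n}(\eta)=\widehat{a_s\bar\theta_s}(\eta)+n^{-d/2}Z_n(s,\eta/n)$
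and expand the square. The two squares give the two integrals, after the
substitution $\eta=n\zeta$ in the second. The cross term is
$O(n^{-d/2}\|h\|_\infty\|\widehat{a_s\bar\theta_s}\|_1)$. This proves
\eqref{eq:split}, and in particular $\Lambda_n(s,h)=O(\|h\|_1+\|h\|_\infty)$. By
\eqref{eq:form}, the left side of \eqref{eq:Ebound} is at most the sum of
$\Lambda_n(s,|\hQ(\cdot-\xi/n)|)$ over the choices $a=F_1,\dots,F_d$.
\end{proof}

\subsection{Proof of \textbf{Theorem \ref{thm:main}}(i): The general case}
\label{sec:general}

In this section $Q$ satisfies either assumption. We begin with tightness, for
which we use the usual criterion. Suppose that for some $\beta<\alpha$, some
$\gamma'>\gamma$ and all $\chi\in C_c^\infty$,
\begin{equation}\label{eq:crit}
  \|\chi(\cX_n(t)-\cX_n(s))\|_{H^{-\beta}}=O(|t-s|^{\gamma'}).
\end{equation}
As $\cX_n(0)=0$, Kolmogorov's theorem bounds the moments of $\chi\cX_n$ in
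$C^{\gamma''}_tH^{-\beta}$ for $\gamma<\gamma''<\gamma'$. By the theorems of
Rellich and Arzel\`a-Ascoli, $(\cX_n)_n$ is then tight in
$C^\gamma([0,T];H^{-\alpha}_{\rm loc})$.

\begin{proposition}\label{prop:tight}
The bound \eqref{eq:crit} holds if $0<\gamma'\le1/2$ and $\beta>d/2+2\gamma'$.
Consequently $(\cX_n)_n$ is tight when $\alpha>d/2+2\gamma$.
\end{proposition}

\begin{proof}
Let $\delta=|t-s|$ and $Y(\xi)=\<\cX_n(t)-\cX_n(s),\chi e_\xi\>$. By
\textbf{Proposition \ref{prop:moments}}, $Y(\xi)=O(1)$. Now use \eqref{eq:X} with
$f=\chi e_\xi$. The drift is $O(\<\xi\>^2)$ by the same proposition, and
$\cE_n(\theta^n\nabla f)=O(\<\xi\>^2)$ by \eqref{eq:Ebound}. So we also have
$Y(\xi)=O(\delta\<\xi\>^2+\delta^{1/2}\<\xi\>)$. Together these give
\[
  Y(\xi)=O\big(\min\{1,\delta^{1/2}\<\xi\>\}\big)
  =O\big(\delta^{\gamma'}\<\xi\>^{2\gamma'}\big).
\]
Hence $\int\<\xi\>^{-2\beta}|Y(\xi)|^2\dd\xi=O(\delta^{2\gamma'})$, which is
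\eqref{eq:crit}.
\end{proof}

We turn to the quadratic variation. For $\zeta\ne0$ set
\[
  K(\zeta,\eta)=\frac{\zeta\cdot\hQ(\zeta-\eta)\zeta}{2D|\zeta|^2},\qquad
  \cK h(\zeta)=\int K(\zeta,\eta)h(\eta)\dd\eta .
\]
The kernel is bounded and nonnegative, and
\begin{equation}\label{eq:contr}
  \int K(\zeta,\eta)\dd\eta=\frac{\nu}{\kappa+\nu}<1 .
\end{equation}
Therefore the equation
\begin{equation}\label{eq:S}
  S=K(\cdot,0)+\cK S
\end{equation}
has a unique bounded solution. It is given by the Neumann series, so
$S\ge K(\cdot,0)\ge0$.

\begin{lemma}\label{lem:spectrum}
Let $A=\int_J\|a_s\bar\theta_s\|_2^2\dd s$. For every $\zeta\neq0$,
\[
  m_n(\zeta):=\int_J|Z_n(s,\zeta)|^2\dd s\to A\,S(\zeta)\quad\text{in }L^1(\Omega).
\]
\end{lemma}

\begin{proof}
Fix $\zeta$; the constants in the next three displays may depend on it. Apply
\eqref{eq:X} to $f_s=a_se_{n\zeta}$ and put $\lambda=4\pi^2Dn^2|\zeta|^2$. A term
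in which some derivative falls on $a$ carries at most one factor $n$. So, by
\textbf{Proposition \ref{prop:moments}},
\[
  \dd Z_n=\big(-\lambda Z_n+O(n)\big)\dd s+\dd M .
\]
Next, $\nabla f=e_{n\zeta}(\nabla a-2\pi\ii n\,a\zeta)$. By \eqref{eq:Ebound}, the
Cauchy-Schwarz inequality for $\cE_n$, and \eqref{eq:form},
\[
  \frac{\dd[M]}{\dd s}=4\pi^2n^2\cE_n(\theta^n_sa_se_{n\zeta}\,\zeta)+O(n)
  =2\lambda\,\Lambda_n(s,K(\zeta,\cdot))+O(n).
\]
Apply It\^o's formula to $|Z_n|^2$ on $J$. The boundary terms are $O(1)$. The
martingale $2\,\mathrm{Re}\int\overline{Z_n}\dd M$ is $O(n)$, since
$\dd[M]/\dd s=O(n^2)$. Dividing by $2\lambda$, we obtain
\[
  m_n(\zeta)=\int_J\Lambda_n(s,K(\zeta,\cdot))\dd s+O(1/n).
\]
Since $\hQ$ is bounded and continuous at $\zeta$, \eqref{eq:split} turns this into
\[
  m_n(\zeta)-AK(\zeta,0)-\cK m_n(\zeta)\to0\quad\text{in }L^1(\Omega).
\]
Let $\varepsilon(\zeta)=\limsup_n\E|m_n(\zeta)-AS(\zeta)|$. The expectations here
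are bounded uniformly in $n$ and $\zeta$. Subtracting $A$ times \eqref{eq:S} and
using the reverse Fatou lemma, we get $\varepsilon\le\cK\varepsilon$. By
\eqref{eq:contr}, $\varepsilon\equiv0$.
\end{proof}

The function $S$ determines the effective variance.

\begin{lemma}\label{lem:Veff}
$\Veff^2$ is the Fourier multiplier with symbol
$\hQ_0(\eta)+\int S(\zeta)\hQ(\zeta)\dd\zeta$.
\end{lemma}

\begin{proof}
Under \textbf{Assumption \ref{ass:inc}}, $K(\cdot,0)=0$, so $S=0$, and $\hQ_0$ is
the symbol of $g(0)\Pi$.

Under \textbf{Assumption \ref{ass:comp}}, apply It\^o's formula to
$\<\Psi_t,f_1\>\<\Psi_t,f_2\>$ with $f_1,f_2\in C_c^\infty$. The mean of this
product does not depend on $t$, which gives
\[
  2D\Delta w=\sum_{i,j}\partial_i\partial_j(Q_{ij}w)
\]
in the sense of distributions. The Fourier transform $\tilde S$ of $w-1$ is in
$L^2$, and the last equation says that $\tilde S=K(\cdot,0)+\cK\tilde S$ a.e. The
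right side is bounded, because $\hQ\in L^2$. Hence $\tilde S=S$, and Parseval's
identity gives $\int wQ=\hQ(0)+\int S\hQ$.
\end{proof}

\begin{proposition}\label{prop:bracket}
For every real $F\in C^1(J;\cS)^d$,
\[
  \int_J\cE_n(\theta^n_sF_s)\dd s\to\int_J\|\Veff(\bar\theta_sF_s)\|_2^2\dd s
  \quad\text{in }L^1(\Omega).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:split}, \textbf{Lemma \ref{lem:spectrum}} and dominated convergence,
\[
  \int_J\Lambda_n(s,\hQ_{ij})\dd s\to\int_J\int
  \Big(\hQ_0(\eta)+\int S\hQ\Big)_{ij}
  |\widehat{a_s\bar\theta_s}(\eta)|^2\dd\eta\dd s
\]
in $L^1(\Omega)$. Since $\hQ$ is real and symmetric,
\[
  \cE_n(\theta^n F)=\frac14\sum_{i,j}\int\hQ_{ij}(\eta/n)
  \Big(\big|\widehat{(F_i+F_j)\theta^n}\big|^2
  -\big|\widehat{(F_i-F_j)\theta^n}\big|^2\Big)(\eta)\dd\eta .
\]
Take $a=F_i\pm F_j$ and use \textbf{Lemma \ref{lem:Veff}}.
\end{proof}

We can now conclude. Take times $t_j$ and real $f_j\in C_c^\infty$, and let $\psi$
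be as in \eqref{eq:cov}. Apply \eqref{eq:X} to each $P_{t_j-s}f_j$ and sum. This
shows that $\sum_j\<\cX_n(t_j),f_j\>$ is the value at time $T$ of a continuous
martingale that starts from $0$ and has bracket
$\int_0^\cdot\cE_n(\theta^n_s\nabla\psi_s)\dd s$. By \textbf{Proposition
\ref{prop:bracket}}, used between consecutive times $t_j$, the bracket at time $T$
converges in probability to the variance in \eqref{eq:cov}.

Writing the martingale as a time-changed Brownian motion, we see that its final
value converges in law to the centered Gaussian with that variance. So the
finite-dimensional distributions of $\cX_n$ converge to those of $\cU$, and
\eqref{eq:conv} holds whenever $(\cX_n)_n$ is tight. With \textbf{Proposition
\ref{prop:tight}}, this proves \textbf{Theorem \ref{thm:main}}(i). \qed

\subsection{Proof of \textbf{Theorem \ref{thm:main}}(ii): The incompressible case}
\label{sec:incompr}

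Let $Q$ be divergence-free, so that $d\ge2$. It is enough to prove \eqref{eq:crit}
with $\gamma'=1/2$ for every $\beta\in(d/2,d/2+1)$.

The solution of \eqref{eq:dual} with datum $\varphi$ and with $-B_k$ in place of
$B_k$ now solves \eqref{eq:weak}. It coincides with $\theta^n$, because the proof
of \eqref{eq:duality} applies to any adapted solution that is bounded in
$L^2(\Omega;L^2)$. As $\<v\nabla v,\sigma^n_k\>=0$ for $v\in H^1$,
\eqref{eq:energy} gives $\|\theta^n_t\|_2\le\|\varphi\|_2$.

Put $r=\theta^n-\bar\theta$. The form $\cE_n$ vanishes on gradients, so
$\cE_n(\bar\theta\nabla e_\xi)=\cE_n(e_\xi\nabla\bar\theta)\lesssim1$. Consequently
\begin{equation}\label{eq:divfree}
  \cE_n(\theta^n_s\nabla e_\xi)\lesssim
  1+|\xi|^2\int\Big|\hQ\Big(\frac{\eta-\xi}{n}\Big)\Big|\,
  |\widehat r_s(\eta)|^2\dd\eta
  \lesssim1+|\xi|^2\|r_s\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:L2}
$\|r_t\|_2^2=O(n^{-2}\log(2n))$.
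\end{lemma}

\begin{proof}
Fix $p\ge2$ and let $\rho=\sup_{t\le T}\big\|\|r_t\|_2^2\big\|_{L^p_\omega}$, which
is finite. By \eqref{eq:X} with $f_s=P_{t-s}e_\xi$, BDG and \eqref{eq:divfree},
\[
  \big\||\widehat r_t(\xi)|^2\big\|_{L^p_\omega}\lesssim
  n^{-d}\int_0^t\ee^{-8\pi^2D|\xi|^2s}(1+|\xi|^2\rho)\dd s
  \lesssim n^{-d}(\<\xi\>^{-2}+\rho).
\]
For $c\in(0,1)$ let $\ell_t=\int_{|\xi|\le cn}|\widehat r_t(\xi)|^2\dd\xi$. Since
$d\ge2$, there is $C_0$, independent of $c$ and $n$, such that
\begin{equation}\label{eq:low}
  \|\ell_t\|_{L^p_\omega}\le C_0\,n^{-2}\log(2n)+C_0\,c^d\rho .
\end{equation}
Fix $c$ with $C_0c^d\le1/2$ and put $\lambda=4\pi^2\kappa c^2n^2$. By Plancherel's
identity, $\kappa\|\nabla r\|_2^2\ge\lambda(\|r\|_2^2-\ell)$. It\^o's formula and
Young's inequality then give
\begin{align*}
  \dd\|r\|_2^2
  &=\big(-2D\|\nabla r\|_2^2+2\nu\|\nabla r+\nabla\bar\theta\|_2^2\big)\dd t+\dd N'\\
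  &\le\big(-\kappa\|\nabla r\|_2^2+C\big)\dd t+\dd N'
  \le\big(-\lambda\|r\|_2^2+\lambda\ell+C\big)\dd t+\dd N',
\end{align*}
where $\dd N'=-2\sum_k\<r\nabla\bar\theta,\sigma^n_k\>\dd B_k$. By \eqref{eq:form},
$\dd[N']/\dd t\lesssim n^{-d}$. As $r_0=0$,
\[
  \|r_t\|_2^2\le\int_0^t\ee^{-\lambda(t-s)}\big((\lambda\ell_s+C)\dd s+\dd N'_s\big).
\]
Taking $L^p_\omega$ norms and using \eqref{eq:low} and BDG, we find
\[
  \rho\le\tfrac12\rho+C_0n^{-2}\log(2n)+C\lambda^{-1}+Cn^{-d/2}\lambda^{-1/2}.
\]
The last two terms are $\lesssim n^{-2}$, and the lemma follows.
\end{proof}

Let $\beta\in(d/2,d/2+1)$, and note that $\beta>1$. Treating $|\xi|\le n$ and
$|\xi|>n$ separately,
\[
  \sup_\eta\int\<\xi\>^{2-2\beta}\Big|\hQ\Big(\frac{\eta-\xi}{n}\Big)\Big|\dd\xi
  \lesssim(\|\hQ\|_\infty+\|\hQ\|_1)\,n^{d+2-2\beta}.
\]
So the first inequality in \eqref{eq:divfree} and \textbf{Lemma \ref{lem:L2}} yield
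\begin{align*}
  n^d\sum_k\|\nabla\cdot(\sigma^n_k\theta^n_s)\|_{H^{-\beta}}^2
  &=\int\<\xi\>^{-2\beta}\cE_n(\theta^n_s\nabla e_\xi)\dd\xi\\
  &\lesssim1+n^{d+2-2\beta}\|r_s\|_2^2=O(1).
\end{align*}
We use this in the mild form of \eqref{eq:X}, namely
\begin{equation}\label{eq:mild}
  \cX_n(t)=-n^{d/2}\sum_k\int_0^tP_{t-s}\nabla\cdot(\sigma^n_k\theta^n_s)\dd B_k .
\end{equation}
On $H^{-\beta}$, the operator $P_s$ is a contraction and $P_{s+\delta}-P_s$ has
norm at most $\min\{1,\delta/s\}$. By BDG in this Hilbert space,
\[
  \|\cX_n(t+\delta)-\cX_n(t)\|_{H^{-\beta}}^2
  =O\Big(\delta+\int_0^\infty\min\{1,\delta/s\}^2\dd s\Big)=O(\delta).
\]
This gives \eqref{eq:crit} with $\gamma'=1/2$ and proves \textbf{Theorem
\ref{thm:main}}(ii). \qed

\subsection{Proof of \textbf{Theorem \ref{thm:main}}(iii): The range of exponents}
\label{sec:sharp}

Suppose that $Q$ is not divergence-free and $\varphi\ne0$. Then $K(\cdot,0)>0$ on
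a nonempty open set, on which $S>0$ and $\hQ\ne0$. By \textbf{Lemma
\ref{lem:Veff}}, $\Veff$ is a nonzero matrix.

Assume that \eqref{eq:conv} holds for some $\alpha\le d/2+2\gamma$. Increasing
$\alpha$ weakens the assertion, so we may take $\alpha=d/2+2\gamma$. Choose
$\chi\in C_c^\infty$ with $\chi\varphi\ne0$, and consider the closed subset
\[
  \cZ=\big\{x:\ x_0=0\ \text{ and }\ 2^{j\gamma}\|\chi x_{2^{-j}}\|_{H^{-\alpha}}\to0
  \text{ as }j\to\infty\big\}
\]
of $C^\gamma([0,T];H^{-\alpha}_{\rm loc})$. We have
$\|P_s\nabla\cdot G\|_{H^{-\alpha}}^2\lesssim s^{-(1-\alpha)_+}\|G\|_2^2$, so
\eqref{eq:mild} and \eqref{eq:basic} give
\[
  \E\|\cX_n(t)\|_{H^{-\alpha}}^2\lesssim_n t^{\min\{\alpha,1\}}.
\]
Since $\min\{\alpha,1\}>2\gamma$, summing over $t=2^{-j}$ shows that
$\cX_n\in\cZ$ a.s. By the portmanteau theorem, $\cU\in\cZ$ a.s. Centered Gaussian
vectors in a Hilbert space that tend to zero almost surely also tend to zero in
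mean square. (They satisfy $\E\|G\|^4\le3(\E\|G\|^2)^2$, so the Paley-Zygmund
inequality applies.) Hence
\begin{equation}\label{eq:little}
  t^{-2\gamma}\,\E\|\chi\,\cU_t\|_{H^{-\alpha}}^2\to0
  \quad\text{along }t=2^{-j}.
\end{equation}

On the other hand, fix $\zeta$ and $s\in[0,1]$. Taking Fourier transforms shows
that, as $t\downarrow0$,
\[
  e_{-\zeta/\sqrt t}\,\sqrt t\,\nabla P_{ts}(\chi e_{\zeta/\sqrt t})
  \to-2\pi\ii\zeta\,\ee^{-4\pi^2D|\zeta|^2s}\chi\quad\text{in }L^2,
\]
while $\bar\theta_{t(1-s)}\to\varphi$ uniformly. By \eqref{eq:cov} and dominated
convergence,
\[
  \E|\<\cU_t,\chi e_{\zeta/\sqrt t}\>|^2\to
  4\pi^2|\Veff\zeta|^2\|\chi\varphi\|_2^2\int_0^1\ee^{-8\pi^2D|\zeta|^2s}\dd s ,
\]
which is positive for almost every $\zeta$. Since $\alpha=d/2+2\gamma$, the
substitution $\xi=\zeta/\sqrt t$ gives
\[
  t^{-2\gamma}\,\E\|\chi\,\cU_t\|_{H^{-\alpha}}^2
  =\int(t+|\zeta|^2)^{-\alpha}\,\E|\<\cU_t,\chi e_{\zeta/\sqrt t}\>|^2\dd\zeta .
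\]
By Fatou's lemma the right side has a positive lower limit. This contradicts
\eqref{eq:little} and completes the proof of \textbf{Theorem \ref{thm:main}}. \qed

\end{document}
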